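# Convex Restrictions Exactly Identify a Structural VAR Only by Maximizing Correlation

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine all convex restrictions that exactly identify a structural vector autoregression. The class covers zero, sign, magnitude, ranking, calibrated, cross-shock, and semidefinite restrictions. Such restrictions have a unique solution at almost every reduced form if and only if, after a fixed rotation of the shocks, they are the optimality conditions of a sequence of maximum-correlation problems with exclusion restrictions. Recursive identification is the case with one shock per stage, and the OASIS scheme of Francis, Hansen, and Tong is the case with a single stage. Every other convex scheme has no solution, or has several, on an open set of reduced forms. This extends the exact identification theorem of Rubio-Ramírez, Waggoner, and Zha from zero restrictions on individual shocks to arbitrary convex restrictions. The classification also holds when auxiliary groups of shocks are left unidentified, and the objective can be recovered from the restrictions by linear algebra. In Proxy VARs, weighted symmetry is the only exact convex model of leakage that nests the classical model and imposes no zeros.

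*Keywords:* Structural Vector Autoregressions, Exact Identification, Proxy VARs, Cholesky decomposition, Polar decomposition.

*JEL Classification:* C32, C36, E00

## 1 Introduction

Second moments determine the shocks of a structural vector autoregression (SVAR) only up to a rotation. Many of the best-known ways of choosing the rotation are *exact*: almost every reduced form is compatible with one and only one structural model. Examples are the recursive scheme of Sims (1980) and the long-run scheme of Blanchard and Quah (1989). An exact scheme cannot be rejected by the data, and it turns each estimate or posterior draw of the reduced form into a single set of impulse responses. It is therefore natural to ask which exact schemes exist.

Rubio-Ramírez, Waggoner, and Zha (2010, Theorem 7), henceforth RWZ, answered this question for zero restrictions that involve one shock at a time. Under a regularity condition, such restrictions are exact if and only if the shocks can be ordered so that the $j$-th carries $n-j$ of them. Bacchiocchi and Kitagawa (2026) treat zero restrictions for which the regularity condition fails. Restrictions that link different shocks, or that assign nonzero values to parameters, lie outside this theory. Bacchiocchi and Kitagawa (2025) show that they can leave several isolated solutions at some reduced forms and none at others.

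Francis, Hansen, and Tong (2025), henceforth FHT, study a cross-shock scheme that has neither defect. Their Order- and Scale-Invariant Scheme (OASIS) maximizes a weighted sum of correlations between shocks and target variables. This is a Procrustes problem (Schönemann, 1966), and with equal weights it gives the ZCA-cor whitening of Kessy, Lewin, and Strimmer (2018). Its optimality condition says that a weighted matrix of covariances is symmetric and positive definite. FHT show that the Cholesky factor also solves a maximum-correlation problem, and they propose that identification schemes be judged by their objectives. Their examples raise two questions. Does every exact scheme have an objective? And which exact schemes are there, besides those of RWZ and OASIS?

We answer both questions for all convex restrictions. A convex scheme is exact if and only if it has the following form, up to a fixed rotation of the shocks. The shocks are extracted in stages. At each stage, a block of shocks must be uncorrelated with the earlier blocks and with a list of excluded variables, one for each shock still to come. Within the block, the shocks are separated by OASIS. The theorem assumes nothing about the number of restrictions, their linearity, or the existence of an ordering or an objective. These are all conclusions.

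Several consequences follow. Finitely many linear equalities and inequalities can be exact only if they reduce to the RWZ pattern, so the semidefinite condition in OASIS cannot be replaced by sign restrictions. The symmetric square root is the only exact convex scheme that treats all variables alike. In Proxy VARs (Stock and Watson, 2012; Mertens and Ravn, 2013), FHT give a symmetry condition on proxy leakage under which OASIS recovers the true shocks, and Francis, Hansen, and Tong (2026) derive such conditions from two economic models. We show that every exact convex model of leakage that nests the classical model and imposes no zeros has this form.

The closest mathematical result is due to de Seguins Pazzis (2025). He shows that a space of real $n\times n$ matrices that has dimension $n(n+1)/2$ and only real eigenvalues is similar to a space of block triangular matrices with symmetric diagonal blocks. These spaces correspond to our schemes with square matrices and nested exclusions. Our hypothesis concerns rotations rather than eigenvalues, and we do not use his theorem. We do borrow from that literature the idea of studying a matrix space through its members of low rank; see also Atkinson (1983).

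Section 2 states the classification. Section 3 applies it to Proxy VARs, and Section 4 revisits familiar types of restrictions. Section 5 concludes. The proofs are in Appendix A.

## 2 Identification Schemes

Let $\varepsilon\in\mathbb R^n$ be the vector of reduced-form innovations, with nonsingular covariance matrix $\Sigma$. The candidate structural shocks are $u=Q'\Sigma^{-1/2}\varepsilon$ with $Q\in O(n)$, the orthogonal group. Let $z\in\mathbb R^k$ collect the variables whose covariances with the shocks we wish to restrict. Then
$$
X\equiv\operatorname{cov}(z,u)=MQ,\qquad M\equiv\operatorname{cov}(z,\Sigma^{-1/2}\varepsilon)\in\mathbb R^{k\times n},
$$
where $M$ is a reduced-form parameter. We take $k\ge n$, since unrestricted variables can always be added to $z$.

With $z=\varepsilon$, $X$ is the impact matrix $B$ in $\varepsilon=Bu$. With $z=\Sigma^{-1}\varepsilon$, it is the coefficient matrix $A$ in $u=A'\varepsilon$. Adding future values of the series or external instruments to $z$ adds impulse responses or proxy covariances to $X$.

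**Definition 1.** A *scheme* is a set $K\subseteq\mathbb R^{k\times n}$. A *solution* at $M$ is a matrix $Q\in O(n)$ with $MQ\in K$. The scheme is *exact* if there is exactly one solution for Lebesgue-almost every $M$.

This is the definition of RWZ when the reduced form is unrestricted, which is what their strong regularity condition ensures. Normalizations count as part of $K$. The number of solutions depends on $M$ only through $MM'$, so for $z=\varepsilon$ the definition refers to almost every $\Sigma$. For given lag coefficients, all impulse responses are linear in $B$. Convex restrictions on responses at any set of horizons can therefore also be treated with $z=\varepsilon$, one value of the lag coefficients at a time.

We write $S\succ0$ ($S\succeq0$) if $S$ is *symmetric* and positive definite (semidefinite). A bar over a set denotes its closure.

### 2.1 A Sequential Maximum Correlation Objective

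Divide the shocks into stages $u_1,\dots,u_p$ of sizes $m_1,\dots,m_p\ge1$, and partition $X=(X_1,\dots,X_p)$ and $Q=(Q_1,\dots,Q_p)$ accordingly. Let $n_s=m_{s+1}+\dots+m_p$ be the number of shocks that come after stage $s$. For each stage choose $W_s\in\mathbb R^{k\times m_s}$ and $Z_s\in\mathbb R^{k\times n_s}$ such that $(W_s,Z_s)$ has full column rank.

The *targets* of stage $s$ are $y_s=W_s'z$, and its *excluded variables* are $Z_s'z$. Let $w_{s,i}$ be the standard deviation of $y_{s,i}$. For $s=1,\dots,p$, consider the problem
$$
\max_{u_s}\ \sum_{i=1}^{m_s}w_{s,i}\operatorname{corr}(u_{s,i},y_{s,i}) \tag{1}
$$
subject to $\operatorname{var}(u_s)=I$, $\operatorname{cov}(Z_s'z,u_s)=0$, and $\operatorname{cov}(u_t,u_s)=0$ for $t<s$. Any positive weights can be obtained by rescaling the columns of $W_s$. The associated restrictions are
$$
\mathcal K=\{X:\ Z_s'X_s=0\ \text{ and }\ W_s'X_s\succ0,\quad s=1,\dots,p\}. \tag{2}
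$$
We call $\mathcal K$ a *sequential OASIS scheme*. Its closure is obtained by replacing $\succ$ with $\succeq$.

**Proposition 1 (Sequential OASIS).** *For all $M$ outside a proper algebraic subset, the problems (1) have a unique solution $Q$. It satisfies $MQ\in\mathcal K$, and it is the only orthogonal matrix with $MQ\in\overline{\mathcal K}$.*

With one shock per stage, (2) consists of the RWZ zero restrictions and sign normalizations. For the Cholesky factor, the stages run in the reverse of the causal order. With a single stage, $z=\varepsilon$, and a positive diagonal $W_1$, (2) is weighted OASIS.

Intermediate cases combine the two. In a three-variable model, for example, two demand shocks may be required to have no long-run effect on output. They may then be separated by their correlations with the innovations to money and the interest rate, and the supply shock forms the second stage.

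### 2.2 There Are No Other Exact Schemes

**Theorem 1 (Classification).** *For a convex set $K\subseteq\mathbb R^{k\times n}$, the following are equivalent.*

*(i) $K$ is exact.*

*(ii) There is at least one solution for a dense set of $M$, and at most one solution for a dense set of $M$.*

*(iii) There are a matrix $R\in O(n)$ and a sequential OASIS scheme $\mathcal K$ such that $\mathcal K\subseteq KR\subseteq\overline{\mathcal K}$.*

The rotation $R$ does not depend on the data. It allows for restrictions that are stated in terms of fixed combinations of the shocks, such as their sum and their difference.

By (ii), a convex scheme that is not of this form fails in a way that survives small changes in the reduced form. It has no solution on some open set, or it has several on some open set. By (iii), an exact scheme is a cone, so calibrated nonzero responses and binding bounds on magnitudes are ruled out. Restrictions that link two stages are ruled out as well.

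The proof examines reduced forms of deficient rank. An exact scheme must contain solutions for them in its closure. A generic solution of rank $n-1$ cannot be interior to the scheme, because the sign of the vanishing shock could then be reversed. Convexity provides a supporting hyperplane, and this forces the same shock to vanish in all solutions with a given column space. We follow the vanishing shocks as the rank falls further and show that they fill out a fixed subspace. This subspace is the first stage. Its restrictions turn out to be those in (2), and it splits off from the rest of the system.

### 2.3 Recovering the Objective

The objective can be read off from the equality restrictions. Let $V$ be the linear span of $K$ and define
$$
\mathcal D=\{D\in\mathbb R^{n\times n}:\ D=D',\ \ XD\in V\text{ for all }X\in V\}.
$$

**Proposition 2.** *Let $K$ be convex and exact. Write $XR=(X_1,\dots,X_p)$, and let $P_s$ be the orthogonal projection onto the columns of $R$ that belong to stage $s$. Then:*

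*(a) $\mathcal D$ is the span of $P_1,\dots,P_p$.*

*(b) The columns of the matrices $XP_s$, $X\in V$, span $U_s\equiv\ker Z_s'$.*

*(c) If $m_s\ge2$ and $W'X_s$ is symmetric for all $X\in V$, then $W'$ is a multiple of $W_s'$ on $U_s$.*

This gives a test of whether $n(n-1)/2$ given linear equalities, with solution space $V$, can be completed to an exact scheme by convex inequalities. Solve the linear equations that define $\mathcal D$, and diagonalize its elements to find the stages. Obtain $Z_s$ from (b), order the stages by $\dim U_s=k-n_s$, and obtain $W_s$ from (c). When $m_s=1$, $W_s$ is a free sign normalization. A completion exists if and only if these steps produce a sequential scheme whose span is $V$.

### 2.4 Identifying a Subset of the Shocks

Applications often leave groups of auxiliary shocks unidentified. A Proxy VAR has one such group. The monetary model of Christiano, Eichenbaum, and Evans (1999) has two, one on each side of the policy shock. Let $\mathcal G\subseteq O(n)$ consist of the matrices that fix the shocks of interest and act by an arbitrary orthogonal transformation within each auxiliary group.

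**Theorem 2 (Subsets of shocks).** *Let $K$ be convex, with $KO=K$ for all $O\in\mathcal G$. The following are equivalent.*

*(i) For almost every $M$, the solutions form exactly one class $Q\mathcal G$.*

*(ii) After a fixed rotation of the shocks of interest and a reordering of all shocks, the relative interior of $K$ has the form (2), except that each auxiliary group forms one stage at which the condition $W_s'X_s\succ0$ is dropped.*

In particular, the theorem covers all convex restrictions that involve only the shocks of interest.

## 3 Exact Schemes for Proxy VARs

Let $z\in\mathbb R^r$ be proxies for $r$ shocks of interest, $u$, and suppose that they are uncorrelated with the remaining shocks. The signal matrix $\Phi=\operatorname{cov}(z,u)$ then satisfies
$$
\Phi\Phi'=\operatorname{cov}(z,\varepsilon)\,\Sigma^{-1}\operatorname{cov}(\varepsilon,z).
$$
The right side is observable and determines $\Phi$ up to a rotation. So Definition 1 applies with $k=n=r$ and $X=\Phi$.

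The classical model takes $\Phi$ to be diagonal, which is overidentifying when $r\ge2$. Off-diagonal elements are called leakage. A researcher who cannot rule out leakage in any direction will want a scheme that contains the classical model and sets no element of $\Phi$ to zero.

**Theorem 3 (Leakage).** *Let $K\subseteq\mathbb R^{r\times r}$ be convex. Suppose that it contains every positive diagonal matrix and that no element of $\Phi$ vanishes identically on $K$. Then $K$ is exact if and only if its relative interior is*
$$
\{\Phi:\ \Lambda\Phi\succ0\}
$$
*for some positive diagonal matrix $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_r)$.*

This is OASIS with weights $w_i=\lambda_i\operatorname{sd}(z_i)$, and $\Lambda\Phi\succ0$ is the sufficient condition in Theorem 4 of FHT. Thus $r-1$ relative weights describe every exact convex model of this kind.

For example, suppose that a researcher specifies nonzero leakage ratios, $\Phi_{ij}=c_{ij}\Phi_{ji}$ for $i<j$. These can be completed to a scheme as in Theorem 3 only if $c_{ij}=\lambda_j/\lambda_i$. The ratios must be positive and, with three proxies, must satisfy $c_{12}c_{23}=c_{13}$.

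## 4 Revisiting Familiar Restrictions

### 4.1 Linear Equalities and Inequalities

Call a scheme *recursive* if it satisfies Theorem 1(iii) with $m_s=1$ for all $s$.

**Corollary 1.** *(a) An exact scheme defined by finitely many linear equalities and inequalities, homogeneous or not, is recursive.*

*(b) Let $V\subseteq\mathbb R^{k\times n}$ be an affine subspace that is invariant under right multiplication by a finite group $\mathcal G\subset O(n)$. If the solutions form exactly one class $Q\mathcal G$ for almost every $M$, then $V$ is the span of a recursive scheme.*

Part (b) covers identification up to the signs and labels of the shocks, with no convexity requirement on the normalization. If $V$ restricts each shock separately, then $\mathcal D$ contains the diagonal matrices, and Proposition 2 shows that $R$ can be taken to be a permutation. Together with Proposition 1, this gives the counting rule of RWZ.

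### 4.2 Order Invariance

Let $k=n$. Reordering the variables and reversing some of their signs, with the same changes made to the shocks, replaces $X$ by $\Gamma X\Gamma'$ for a signed permutation matrix $\Gamma$.

**Corollary 2.** *Let $K$ be convex and exact, with $I\in K$ and $\Gamma K\Gamma'=K$ for every signed permutation matrix $\Gamma$. Then the relative interior of $K$ is $\{X:X\succ0\}$.*

Applied to standardized innovations, this scheme is equal-weight OASIS. FHT obtain order invariance from their objective. The corollary obtains the objective from invariance and exactness.

### 4.3 A Scheme That Always Has Solutions but Cannot Be Completed

Let $n=3$ and impose $B_{12}=B_{21}=0$ and $B_{11}=B_{22}$. The first two shocks are then specific to the first two variables and have a common impact, $t$.

The leading $2\times2$ block of $\Sigma$ equals $t^2I+xx'$, where $x=(B_{13},B_{23})'$. Hence $t^2$ is its smaller eigenvalue, and $x$ is determined up to sign. The third row of $B$ can be completed in two ways. Solutions therefore exist for every $\Sigma$, and generically there are eight.

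Here $\mathcal D=\{\operatorname{diag}(a,a,c)\}$, and both candidate stages have $U_s=\mathbb R^3$. The first of two stages must have $U_1\ne\mathbb R^3$. So no convex inequalities can make these restrictions exact. The nonconvex rule $t>0$, $B_{13}>0$, $\det B>0$ does make them exact. This shows that convexity cannot simply be dropped from Theorem 1.

## 5 Summary and Concluding Remarks

Among convex schemes, exact identification and sequential correlation maximization are the same thing. A researcher who wants an exact scheme chooses the stages, the excluded variables, and the weighted targets, up to a fixed rotation of the shocks. The zero restrictions of RWZ and the maximum-correlation rotation of FHT are the two extremes of this family.

The classification does not say that the selected shocks are the true ones. That depends on whether (2) holds in the economy. It also has limits. It does not cover overidentifying restrictions or information beyond second moments. It does not cover joint restrictions on $A$ and $B$, for which $M$ is confined to a lower-dimensional set. Weights that depend on the data, such as those in Theorem 6 of FHT, are covered only when they are held fixed. We leave open whether Theorem 2 has an analogue when the restrictions on the auxiliary shocks are not invariant to rotations.

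## A Appendix of Proofs

Throughout, *generic* means outside a proper algebraic subset.

**Proof of Proposition 1.** Set $\Pi_1=I$, and let $\Pi_{s+1}$ be the orthogonal projection onto the column space of $\Pi_sM'Z_s$. Call $M$ *good* if $\Pi_sM'(W_s,Z_s)$ has full column rank for every $s$.

Let $M$ be good. By induction on $s$, the vectors $q$ that are orthogonal to $Q_1,\dots,Q_{s-1}$ and satisfy $Z_s'Mq=0$ form the range of $\Pi_s-\Pi_{s+1}$. This range has dimension $m_s$, so $Q_s$ must be an orthonormal basis for it. The matrix $\Xi_s=(\Pi_s-\Pi_{s+1})M'W_s$ has rank $m_s$, and $W_s'MQ_s=\Xi_s'Q_s$. The objective in (1) is the trace of this matrix. By the polar decomposition,
$$
Q_s=\Xi_s(\Xi_s'\Xi_s)^{-1/2}
$$
is the unique maximizer. It is also the only basis with $\Xi_s'Q_s\succeq0$, and it gives $\Xi_s'Q_s\succ0$.

The $\Pi_s$ are rational in $M$, so good matrices are generic as soon as one exists. By induction on $p$, choose $M_2\in\mathbb R^{k\times n_1}$ that is good for stages $2,\dots,p$ and has $Z_1'M_2$ nonsingular. Choose $M_1$ with $Z_1'M_1=0$ and $W_1'M_1=I$. Then $(M_1,M_2)$ is good. $\square$

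**Notation for the proof of Theorem 1.** The *orbit* of $X$ is $\{XQ:Q\in O(n)\}$. The orbits are the fibers of $F(X)=XX'$. The positive semidefinite $k\times k$ matrices of rank $n$ form a manifold $\mathcal S_n$ of dimension
$$
N_n=kn-\tbinom n2 .
$$
Since $F$ is proper, a closed set that meets a dense set of orbits meets all of them.

A relatively open convex set $\mathcal C\subseteq\mathbb R^{k\times n}$ is a *section* if:

- (S1) $\overline{\mathcal C}$ meets every orbit.
- (S2) A dense set of points of $\mathcal C$ are *solitary*, meaning that each is the only point of $\overline{\mathcal C}$ on its orbit.

These properties are preserved by a change of basis in $\mathbb R^k$ and by a rotation of $\mathbb R^n$.

For a matrix space $V$ and a subspace $E\subseteq\mathbb R^k$, let $V_E$ be the set of matrices in $V$ whose columns lie in $E$. Let $G(E)$ be the span of the rows of these matrices. Among subspaces $E$ of a given dimension, $V_E$ and $G(E)$ generically have constant dimensions and depend rationally on $E$. The generic value of $\dim V_E$ is its minimum.

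**Lemma A.1.** *Let $\mathcal C$ be relatively open and convex, and let it satisfy (S1).*

*(a) If $\mathcal C$ has at most one solution for a dense set of $M$, then $\mathcal C$ is a section.*

*(b) If $\mathcal C$ is a section, then $\overline{\mathcal C}$ is a cone and its span $V$ has dimension $N_n$.*

*Proof.* By (S1), $0\in\overline{\mathcal C}$. So the affine hull of $\mathcal C$ is a linear space $V$, and $F(V)\supseteq\mathcal S_n$. By Sard's theorem, a generic $X\in V$ has rank $n$ and is a point at which $F$ is a submersion into $\mathcal S_n$. Call such points regular.

(a) Suppose that a regular $X\in\mathcal C$ shares its orbit with some $Y\in\overline{\mathcal C}$, $Y\ne X$. Choose disjoint neighborhoods of $X$ and $Y$ in $V$, the first of which consists of regular points of $\mathcal C$. The image of the first is a neighborhood of $F(Y)$ in $\mathcal S_n$. Hence the second contains a nonempty open set of regular points of $\mathcal C$ that map into this image. This gives an open subset of $\mathcal S_n$ whose points have two preimages in $\mathcal C$, and hence an open set of $M$ with two solutions. This is a contradiction, so all regular points of $\mathcal C$ are solitary.

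(b) If $\dim V>N_n$, the fibers of $F$ through regular points have positive dimension, which contradicts (S2). Next, let $X$ be solitary and $t>1$. Choose $Y\in\overline{\mathcal C}$ on the orbit of $tX$. Then $Y/t\in\overline{\mathcal C}$ lies on the orbit of $X$, so $tX=Y\in\overline{\mathcal C}$. By density, $\overline{\mathcal C}$ is a cone. $\square$

**Lemma A.2.** *Let $V\subseteq\mathbb R^{k\times d}$ be a subspace that meets every orbit of $O(d)$. For generic $E$ of dimension $d$, reduction modulo $E$ maps $V$ onto $(\mathbb R^k/E)^d$.*

*Proof.* The map that sends a matrix of rank $d$ in $V$ to its column space is onto the Grassmannian. By Sard's theorem it has a regular value $E$. Up to an isomorphism, its derivative at a preimage of $E$ is reduction modulo $E$. So the reduction is onto for one $E$, and hence for generic $E$. $\square$

In Lemmas A.3–A.5, $\mathcal C$ is a section with span $V$.

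**Lemma A.3.** *For generic $E$ of dimension $n-1$, we have $\dim G(E)=n-1$. For a dense set of such $E$, there is an $h\in\mathbb R^k$ such that $h'Xq>0$ for all $X\in\mathcal C$, where $q$ spans $G(E)^\perp$.*

*Proof. Step 1: Generically, $\dim V_E=\binom n2$.* Let $E^+$ be generic of dimension $n$. By Lemma A.2,
$$
\dim V_{E^+}=N_n-n(k-n)=\tbinom{n+1}2 .
$$
This space contains a matrix of rank $n$, so its matrices of rank $n-1$ form a semialgebraic set of dimension at most $\binom{n+1}2-1$. This set is the disjoint union, over the hyperplanes $E\subset E^+$, of open subsets of $V_E$, and these subsets are nonempty by (S1). The hyperplanes form a family of dimension $n-1$. Hence some $E$ has $\dim V_E\le\binom{n+1}2-n=\binom n2$.

On the other hand, $V_E$ is the kernel of the reduction map from $V$ to $(\mathbb R^k/E)^n$, a space of dimension $N_n-\binom n2$. So for generic $E$ we have $\dim V_E=\binom n2$, and the reduction map is onto.

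*Step 2: For such $E$, $\mathcal C$ does not meet $V_E$.* Change basis so that $E$ is spanned by the first $n-1$ unit vectors. Let $X^a$ denote the first $n-1$ rows of $X$, and let $X^b$ denote the rest. The map $X\mapsto S=X^aX^{a\prime}$ sends $V_E$ into the symmetric matrices of order $n-1$, a space of the same dimension. By (S1), its image contains the semidefinite cone. Its Jacobian is therefore generically nonzero.

Suppose that $\mathcal C$ meets $V_E$. Then it does so at a point $X_0$ where this Jacobian is nonzero and $X_0^a$ has rank $n-1$. Near $X_0$, let $q(X^a)$ be a smoothly varying unit vector in the kernel of $X^a$, and write uniquely
$$
X^b=TX^a+\zeta\,q(X^a)' .
$$
The functions $(S,T,\zeta)$ are local coordinates on $V$ at $X_0$. Indeed, there are $N_n$ of them, and a tangent vector annihilated by $dT$ and $d\zeta$ lies in $V_E$, where $dS$ is injective. In these coordinates,
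$$
F(X)=\begin{pmatrix}S&ST'\\ TS&TST'+\zeta\zeta'\end{pmatrix},
$$
which is unchanged when $\zeta$ is replaced by $-\zeta$. Since $\zeta=0$ at $X_0$, no point near $X_0$ with $\zeta\ne0$ is solitary. This contradicts (S2).

*Step 3: A common kernel.* By Step 2 and the separation theorem, some linear functional vanishes on $V_E$ and is positive on $\mathcal C$. It factors through the reduction modulo $E$. So it has the form $\operatorname{tr}(\Theta'X)$, where $\Theta\ne0$ has its columns in $E^\perp$.

Let $\Omega$ be any small nonempty open set of generic subspaces. Choose linear isomorphisms $\tau_E:\mathbb R^{\binom n2}\to V_E$ that vary smoothly with $E\in\Omega$. By (S1), $F$ maps the convex set $\overline{\mathcal C}\cap V_E$ onto a set of dimension $\binom n2$. This convex set therefore has nonempty interior in $V_E$. It follows that $\Omega$ is covered by the countably many relatively closed sets
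$$
\{E\in\Omega:\ \tau_E(\mathcal B)\subseteq\overline{\mathcal C}\},
$$
where $\mathcal B$ ranges over the balls with rational center and radius. By Baire's theorem, one of these sets has an interior point $E$. Fix this $E$, the ball $\mathcal B$, and the matrix $\Theta$ for $E$.

Take $b\in\mathcal B$ and any $\Delta\in\mathbb R^{k\times k}$, and let $E_t=(I+t\Delta)E$. For small $|t|$, the matrix $X_t=\tau_{E_t}(b)$ lies in $\overline{\mathcal C}$. Write $X_t=(I+t\Delta)Y_t$. The columns of $Y_t$ lie in $E$, so
$$
0\le\operatorname{tr}(\Theta'X_t)=t\operatorname{tr}(\Theta'\Delta Y_t).
$$
Letting $t\to0$ from both sides gives $\operatorname{tr}(\Delta X_0\Theta')=0$. Since $\Delta$ is arbitrary, $X_0\Theta'=0$. Since $b$ ranges over a ball, $X\Theta'=0$ for all $X\in V_E$.

By (S1), $V_E$ contains a matrix of rank $n-1$. Hence $\dim G(E)=n-1$ and $\Theta=hq'$, where $q$ spans $G(E)^\perp$. Finally, $\operatorname{tr}(\Theta'X)=h'Xq$, and $\Omega$ was arbitrary. $\square$

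**Lemma A.4.** *After a rotation of $\mathbb R^n$, there is a partition $X=(X_1,X_2)$ into $m\ge1$ and $d=n-m$ columns with the following properties.*

*(a) The set $\overline{\mathcal C}_2\equiv\{X_2:(0,X_2)\in\overline{\mathcal C}\}$ meets every orbit of $O(d)$ in $\mathbb R^{k\times d}$.*

*(b) Let $V_1=\{X_1:X\in V\}$, and let $G_1(E)$ be the span of the rows of $(V_1)_E$. For generic $E$ of dimension $j$ with $d\le j\le n$, we have $G(E)=G_1(E)\times\mathbb R^d$ and $\dim G_1(E)=j-d$.*

*(c) There are a subspace $U\subseteq\mathbb R^k$ of codimension $d$ and a matrix $W\in\mathbb R^{k\times m}$ with $W'U=\mathbb R^m$ such that*
$$
V_1=\{X_1:\ \text{the columns of }X_1\text{ lie in }U,\ \ W'X_1\text{ is symmetric}\}.
$$

*Proof. Step 1: The partition.* Let $g(j)$ be the generic dimension of $G(E)$ when $\dim E=j\le n$. By (S1), $g(j)\ge j$. Also, $g$ is nondecreasing, $g(n)=n$, and $g(n-1)=n-1$ by Lemma A.3. Call $j$ a *constant level* if $G(E)$ is the same subspace for all generic $E$ of dimension $j$.

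If $g(j-1)=g(j)$, then $j$ is a constant level. To see this, pass from one generic $j$-tuple of vectors to another by replacing one vector at a time. Consecutive spans share a generic subspace of dimension $j-1$, so they have the same $G$.

Let $d$ be the largest constant level below $n$. It exists because $0$ is a constant level. Descending induction from $n-1$ gives $g(j)=j$ for $d\le j\le n$. Rotate $\mathbb R^n$ so that the constant subspace at level $d$ is $\{0\}\times\mathbb R^d$.

If $M_2\in\mathbb R^{k\times d}$ is generic, with column space $E$, then the orbit of $(0,M_2)$ meets $\overline{\mathcal C}$ at a point of $V_E$. This point has the form $(0,X_2)$. Since $\overline{\mathcal C}_2$ is closed, (a) follows.

Let $V_2=\{X_2:(0,X_2)\in V\}$. By (a), $\dim V_2\ge N_d$, so
$$
\dim V_1\le N_n-N_d=(k-d)m-\tbinom m2. \tag{A.1}
$$
A generic $E$ of dimension $j\ge d$ contains a generic subspace of dimension $d$. Hence $G(E)\supseteq\{0\}\times\mathbb R^d$, and by Lemma A.2, $V_2$ maps onto $(\mathbb R^k/E)^d$. Any $X_1\in(V_1)_E$ can therefore be completed to an element of $V_E$: take any completion in $V$ and correct its second block by an element of $V_2$. This proves (b).

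*Step 2: Matrices of rank one.* Fix a generic $E_0$ of dimension $d$, chosen so that (b) also holds for generic subspaces that contain it. Let $L$ be a complement of $E_0$. By (b), $(V_1)_{E_0}=0$. So the $E_0$-component of a matrix in $V_1$ is a linear function of its $L$-component.

For generic $x\in L$, $G_1(E_0+\mathbb Rx)$ is a line. Hence $(V_1)_{E_0+\mathbb Rx}$ is spanned by a single matrix
$$
(x+e(x))\,y(x)',\qquad e(x)\in E_0,\quad y(x)\in\mathbb R^m .
$$
The direction of $y(x)$ is rational in $x$ and unchanged when $x$ is rescaled. We may thus take the entries of $y$ to be homogeneous polynomials of a common degree $\delta$ with no common factor.

We claim that $\delta\le1$. If $m=1$, then $\delta=0$. If $m\ge2$, restrict $x$ to a generic plane $L_0\subseteq L$. The common complex zeros of the entries of $y$ have codimension at least two, so the restricted entries still have no common factor. By (b), $y(x)$ lies in the plane $G_1(E_0+L_0)$. Let $y_1,y_2$ be its coordinates in this plane; they are coprime forms of degree $\delta$.

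The $L$-components of the matrices in $(V_1)_{E_0+L_0}$ form a subspace of $L_0\otimes G_1(E_0+L_0)$. This subspace is proper, because for generic $x$ it contains $xy'$ for only one direction $y$. Hence there are linear forms $\ell_1,\ell_2$, not both zero, such that
$$
\ell_1(x)y_1(x)+\ell_2(x)y_2(x)=0\qquad\text{on }L_0 .
$$
Since $y_1$ and $y_2$ are coprime, $\delta\le1$.

*Step 3: Construction of $U$ and $W$.* If $\delta=0$, then $y$ is a constant vector $y_0$. In this case $U=\{x\in\mathbb R^k:xy_0'\in V_1\}$ is a complement of $E_0$. Define $W'x=\ell(x)y_0$ on $U$, where $\ell$ is any nonzero linear form.

If $\delta=1$, then $y$ is linear and two of its entries are not proportional. The matrix $e(x)y(x)'$ is a linear function of $xy(x)'$, so its entries are quadratic forms in $x$. Each coordinate of $e(x)$ thus becomes a quadratic form when multiplied by either of two nonproportional linear forms. Hence $e$ is linear. Put $U=\{x+e(x):x\in L\}$ and $W'(x+e(x))=y(x)$.

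In both cases, $U$ is a complement of $E_0$ and
$$
xx'W\in V_1\qquad\text{for all }x\in U. \tag{A.2}
$$
Let $\rho=\dim W'U\ge1$, and suppose that $\rho<m$. A generic $E$ of dimension $d+\rho$ meets $U$ in a subspace that $W'$ maps onto $W'U$. By (A.2) and (b), $G_1(E)=W'U$. So $d+\rho<n$ is a constant level, which contradicts the choice of $d$. Hence $W'U=\mathbb R^m$.

Choose a basis of $U$ in which $W'$ selects the first $m$ coordinates. The matrices in (A.2) then span the $(k-d)\times m$ matrices whose top $m\times m$ block is symmetric. This is the space displayed in (c). Its dimension is $(k-d)m-\binom m2$, so it equals $V_1$ by (A.1). $\square$

**Lemma A.5.** *In Lemma A.4, $W$ can be chosen so that $W'X_1\succ0$ for all $X\in\mathcal C$.*

*Proof.* Consider the pairs $(h,q)$ from Lemma A.3. By Lemma A.4(b), $q$ is orthogonal to $\{0\}\times\mathbb R^d$. We may therefore regard $q$ as an element of $\mathbb R^m$, with $h'X_1q>0$ on $\mathcal C$. In particular, $h$ does not vanish on $U$. If $m=1$, then $V_1=U$, and we replace $W$ by $hq$.

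Now let $m\ge2$. By (A.2), $q$ is orthogonal to $W'(E\cap U)$, which is generically a hyperplane of $\mathbb R^m$. This hyperplane depends continuously on $E$, and every hyperplane arises in this way. The directions $q$ that occur in Lemma A.3 are therefore dense.

Let $x\in U$ with $W'x\ne0$, and let $E_0$ be a complement of $U$. By (S1), $\overline{\mathcal C}$ contains a matrix $X$ with column space $E_0+\mathbb Rx$. It has rank $d+1$, so $X_1\ne0$. The columns of $X_1$ lie in $U\cap(E_0+\mathbb Rx)=\mathbb Rx$, and $W'X_1$ is symmetric. Hence $X_1=\sigma(x)\,xx'W$ for some $\sigma(x)\ne0$, and every pair $(h,q)$ satisfies
$$
\sigma(x)\,(h'x)(q'W'x)\ge0. \tag{A.3}
$$
For any two pairs, it follows that
$$
(h'x)(q'W'x)(\tilde h'x)(\tilde q'W'x)\ge0\qquad\text{on }U .
$$
A product of nonzero linear forms is nonnegative only if the forms can be grouped into proportional pairs. Given $(h,q)$, choose $(\tilde h,\tilde q)$ so that $\tilde q'W'x$ is proportional to neither $h'x$ nor $q'W'x$. We conclude that $h'x=c\,q'W'x$ on $U$ for some $c\ne0$.

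By (A.3), $c$ has the same sign for all pairs. Replacing $W$ by $-W$ if necessary, we may take it to be positive. Then $q'W'X_1q>0$ on $\mathcal C$ for a dense set of directions $q$, so $W'X_1\succeq0$. The map $X\mapsto W'X_1$ sends $V$ onto the symmetric matrices, and $\mathcal C$ is open in $V$. Hence $W'X_1\succ0$. $\square$

**Lemma A.6.** *Every section is a sequential OASIS scheme after a rotation of $\mathbb R^n$.*

*Proof.* We use induction on $n$; there is nothing to prove for $n=0$. In the notation above, let
$$
\mathcal K_1=\{X_1\in V_1:\ W'X_1\succ0\}.
$$
By Lemma A.5, every matrix in $\overline{\mathcal C}$ has its first block in $\overline{\mathcal K}_1$.

Take $X_1\in\mathcal K_1$ and $t>0$. Let the columns of $Y\in\mathbb R^{k\times d}$ span a complement of $U$. By (S1), $(X_1,tY)Q\in\overline{\mathcal C}$ for some $Q\in O(n)$. The first block of this matrix is $X_1Q_{11}+tYQ_{21}$, and its columns lie in $U$. So $Q_{21}=0$, $Q_{11}$ is orthogonal, and $Q_{12}=0$. Moreover, $W'X_1Q_{11}\succeq0$, so $Q_{11}=I$ by uniqueness of the polar decomposition. Thus $(X_1,tYQ_{22})\in\overline{\mathcal C}$. Letting $t\to0$ gives $(X_1,0)\in\overline{\mathcal C}$. Since $\overline{\mathcal C}$ is a closed convex cone,
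$$
\overline{\mathcal K}_1\times\overline{\mathcal C}_2\subseteq\overline{\mathcal C}. \tag{A.4}
$$

The left side of (A.4) meets every orbit. Indeed, for any $M$ the space $\{q:Mq\in U\}$ has dimension at least $m$. Choose $m$ orthonormal vectors $Q_1$ in it, and rotate them so that $W'MQ_1\succeq0$. Complete them to an orthogonal matrix, and rotate the remaining columns using Lemma A.4(a).

The left side of (A.4) therefore contains every solitary point. By (S2), equality holds in (A.4). So $\mathcal C=\mathcal K_1\times\mathcal C_2$, where $\mathcal C_2$ is the relative interior of $\overline{\mathcal C}_2$.

If $(X_1,X_2)$ is solitary in $\mathcal C$, then $X_2$ is solitary in $\mathcal C_2$. Hence $\mathcal C_2$ is a section in $\mathbb R^{k\times d}$, and the induction hypothesis applies to it. For the first stage, set $W_1=W$ and let $Z_1$ be a basis of $U^\perp$. Then $Z_1$ has $d$ columns, and $(W_1,Z_1)$ has full column rank because $W'U=\mathbb R^m$. $\square$

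**Proof of Theorem 1.** Clearly (i) implies (ii), and (iii) implies (i) by Proposition 1. Assume (ii), and let $\mathcal C$ be the relative interior of $K$. Then $\overline{\mathcal C}=\overline K$ meets a dense set of orbits, and hence all of them. By Lemma A.1(a), $\mathcal C$ is a section. Lemma A.6 gives (iii). $\square$

**Proof of Proposition 2.** We may take $R=I$. Then $V=V_1\times\dots\times V_p$. In a basis of $U_s$ in which $W_s'$ selects the first $m_s$ coordinates, $V_s$ consists of the matrices with a symmetric top block $S$ and an arbitrary bottom block $Y$. Hence $V_sq=U_s$ for every $q\ne0$. This proves (b).

Each $P_s$ belongs to $\mathcal D$. Conversely, let $D\in\mathcal D$ have blocks $D_{st}$, so that $V_sD_{st}\subseteq V_t$. If $s>t$ and $D_{st}\ne0$, then $U_s\subseteq U_t$. This is impossible because $\dim U_s>\dim U_t$. By symmetry, $D$ is block diagonal. Also, $SD_{ss}$ is symmetric for every symmetric $S$, so $D_{ss}$ is a multiple of $I$. This proves (a).

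For (c), write $W'X_s=W_aS+W_bY$. Since $m_s\ge2$, symmetry for all $Y$ of rank one forces $W_b=0$. Symmetry for all $S$ then forces $W_a$ to be a multiple of $I$. $\square$

**Proof of Theorem 2.** Assume (ii). At each auxiliary stage, choose any $W_s$ for which $(W_s,Z_s)$ has full column rank. The proof of Proposition 1 shows that, for generic $M$, the span of every $Q_s$ is determined, and $Q_s$ itself is determined at the other stages. This gives (i).

Now assume (i). Let auxiliary group $j$ have size $g_j$, and let $J_j\in\mathbb R^{n\times g_j}$ select its columns. For each group, append $g_j$ new rows $Y_j$ to $X$, and define
$$
K^+=K\times\prod_j\{Y_j:\ Y_jJ_j\succ0\}.
$$
If the solutions at $M$ form one class, then for generic values of the appended rows the polar decomposition selects exactly one member of that class. So $K^+$ satisfies Theorem 1(ii). Its relative interior is therefore a rotated sequential scheme, with stage projections $P_s$ and subspaces $U_s$.

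The rows now come in blocks: the original rows and each $Y_j$. The relative interior of $K^+$ is a cone and is a product over these blocks. It is thus unchanged when one block is multiplied by a positive number. Such a rescaling preserves each $U_s$ and multiplies $W_s'$ on $U_s$ by a scalar. This follows from Proposition 2(c) if $m_s\ge2$, and from the preservation of a half-space if $m_s=1$.

Hence $U_s$ is the direct sum of its parts in the row blocks, and $W_s'$ vanishes on all of these parts but one. The scheme is therefore a product over both stages and row blocks. In each stage, one factor carries the definiteness condition, and the others are linear spaces.

Fix $j$, and let $D=\sum_st_sP_s$ with distinct $t_s>0$. By the product structure, $Y_jJ_j\succ0$ implies $Y_jDJ_j\succ0$. We may add to $Y_j$ any multiple of a matrix that annihilates $J_j$, so $DJ_j=J_jD_0$ for some $D_0$. Then $SD_0$ is symmetric for all $S\succ0$, so $D_0$ is a multiple of $I$. Thus group $j$ lies within a single stage $s$.

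The rows $Y_j$ are then unrestricted at every other stage. At stage $s$ they do not range over a linear space, so they carry the definiteness condition. Since $W_s'$ has rank $m_s$ on these $g_j$ rows, $m_s\le g_j$. So stage $s$ is exactly group $j$.

It also follows that every $U_t$ contains all the appended coordinates. Hence each $Z_t$ involves only the original rows, and so do the targets of the stages that are not auxiliary. Deleting the appended rows gives (ii). $\square$

**Proof of Theorem 3.** Sufficiency follows from Proposition 1. For necessity, note that $V$ contains every diagonal matrix $D$. So the columns of $DP_1$ lie in $U_1$, which has dimension $m_1$ because $k=n$. Taking $D=I$ shows that $U_1$ is the range of $P_1$. Taking general $D$ shows that $U_1$ is spanned by unit vectors.

If $m_1<r$, then $\Phi_{ij}$ vanishes on $K$ whenever $e_j\in U_1$ and $e_i\notin U_1$. This is excluded, so there is a single stage. Absorbing $R$ into the target matrix, we find that the relative interior of $K$ is $\{\Phi:\Lambda\Phi\succ0\}$ for some nonsingular $\Lambda$. Since $\Lambda D\succeq0$ for every positive diagonal $D$, the matrix $\Lambda$ is diagonal and positive. $\square$

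**Proof of Corollary 1.** (a) The closure of $K$ is polyhedral. So is its image under $X\mapsto W_s'(XR)_s$, which is the semidefinite cone of order $m_s$. That cone is polyhedral only if $m_s=1$.

(b) The closed set $V$ meets every orbit. So it is a linear space and contains a matrix $X^0$ of rank $n$. Define
$$
\mathcal C=\{X\in V:\ \operatorname{tr}(X^{0\prime}X)>\operatorname{tr}(X^{0\prime}XO)\ \text{ for all }O\in\mathcal G\setminus\{I\}\}.
$$
This set is convex and open in $V$, and it contains $X^0$. It meets each class $X\mathcal G\subseteq V$ at most once, and its closure meets each class at least once. By Lemmas A.1(a) and A.6, it is a rotated sequential scheme. Now apply (a). $\square$

**Proof of Corollary 2.** The case $n=1$ is immediate, so let $n\ge2$. By Proposition 2, the projections $P_s$ are determined by $V$, and they are distinguished from one another by $\dim U_s$. Hence $\Gamma P_s\Gamma'=P_s$ for every signed permutation matrix $\Gamma$. Only multiples of $I$ commute with all such matrices, so there is a single stage.

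The relative interior of $K$ is thus $\{X:W'X\succ0\}$ for some nonsingular $W$. By invariance and Proposition 2(c), $\Gamma W\Gamma'=cW$ with $c>0$. Comparing norms gives $c=1$. So $W$ is a multiple of $I$, and the multiple is positive because $I\in K$. $\square$
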